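\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\pb}{\overline\psi}
\begin{document}

\title{Flavor mixing and the Dashen phase beyond chiral Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With unequal quark masses, QCD is expected to keep a mass gap until
the neutral pion condenses and breaks CP.  We derive this phase
structure from Wilson's lattice action, at strong coupling and for a
large but finite number of colors.  Away from critical and degenerate
masses we prove that the vacuum energy is analytic and that
correlations decay exponentially.  The relative signs of the flavor
condensates, arbitrary in mean field theory, minimize an explicit
Ising energy.  Near the chiral point this selects the pion over the
flavor singlet.  The same loops mix the up and down pseudoscalar
densities throughout the CP conserving phase.
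\end{abstract}

\maketitle

\section{Introduction}

The pions are the lightest hadrons, and their response to the quark
masses is a basic probe of the QCD vacuum.  Creutz \cite{creutz}
describes what should happen as the up quark mass is lowered at fixed
down quark mass.  Three features stand out.  First, the mass gap
survives into negative masses.  Second, CP eventually breaks
spontaneously \cite{dashen}, and the field that condenses is the
neutral pion rather than the flavor singlet.  Third, the up and down
pseudoscalar densities are correlated, although no term in the action
contains both flavors.

This picture rests on effective Lagrangians
\cite{smilga,aokicreutz,horkel}, in which the sign of the flavor
mixing is an input.  In that framework Horkel and Sharpe \cite{horkel}
showed that the Dashen phase joins onto the parity violating phase of
Wilson quarks.  The latter was found by Aoki \cite{aoki84} as a saddle
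point of the strong coupling meson action \cite{kawamoto} for many
colors.  At that saddle point the flavors decouple, so pion and
singlet condensates are degenerate.  Aoki argued from an effective
potential for the non-singlet direction \cite{aoki86b}, but the
presence of singlet vacua has been debated \cite{azcoiti,sharpe}.  In
the parity conserving phase, his tree level analysis gave no
splitting between the pion and the singlet \cite{aoki86a}.

Convergent expansions are known for heavy quarks \cite{os}, a regime in
which the singlet splitting has also been studied \cite{fk}.  Symmetry
breaking has been proved for strongly coupled staggered quarks
\cite{ss} and in a four-fermion model \cite{goto}.  Here we give a
convergent expansion for dynamical Wilson quarks on both sides of the
transition.  It covers masses arbitrarily close to the critical one
when there are enough colors.  It yields the mass gap, the flavor
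orientation of the vacuum and the mixing.  No positivity of the fermion
determinant is used.  The results concern strong coupling, and we make
no claim about the continuum limit or about three colors.

\section{The lattice}
\label{lattice}

Take gauge group $SU(N)$ on a periodic $L^4$ lattice.  Directions $\mu$
run over $\pm1,\dots,\pm4$, with $\gamma_{-\mu}=-\gamma_\mu$,
$P_\mu=(1+\gamma_\mu)/2$ and
$\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$.  The action is
\begin{equation}
S=\beta\sum_p\Big(1-{1\over N}{\rm Re}\tr U_p\Big)
+\sum_x\pb_xM\psi_x-\sum_{x,\mu}\pb_xP_{-\mu}U_{x,\mu}\psi_{x+\mu}.
\end{equation}
The matrix $M$ is diagonal in the $N_f$ flavors, with entries
$M_f=4+m_f>0$, where $m_f$ is the bare mass.  We write ${\cal Z}$ for
the partition function and $\pi_f=\pb_fi\gamma_5\psi_f$ for the CP odd
densities.

Call a flavor ``subcritical'' if $M_f>2$ and ``supercritical'' if
$M_f<2$.  The dividing value is the strong coupling chiral point
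$m_f=-2$.  Define
\begin{equation}
(\alpha_f,z_f)=
\begin{cases}
(1/M_f,\ 0)&M_f>2,\\
\big(M_f/4,\ \sqrt{(4-M_f^2)/12}\,\big)&M_f<2.
\end{cases}
\end{equation}

By a ``loop'' $\ell$ we mean a closed path on $\mathbb Z^4$ from the
origin, with steps $\mu_1,\dots,\mu_k$, in which no step is followed
cyclically by its reverse.  Its length is $|\ell|=k$.  Set
\begin{equation}
w(\ell;\alpha,z)=\tr\prod_{j=1}^kP_{-\mu_j}(\alpha+iz\gamma_5).
\end{equation}
Traces of Dirac matrices are real, so the real part of $w$ is even in
$z$ and the imaginary part is odd.  Let
$b_f(\ell)={\rm Im}\,w(\ell;\alpha_f,z_f)$, and define $q(\ell)$ by
${\rm Im}\,w=z\alpha^{k-1}q(\ell)+O(z^3)$.  Our results involve
\begin{equation}
K_{fg}=\sum_\ell{b_f(\ell)\,b_g(\ell)\over|\ell|}\quad(f\ne g),
\qquad
\chi(s)=\sum_\ell s^{1-|\ell|}\,{q(\ell)^2\over|\ell|},
\label{Kchi}
\end{equation}
summed in order of length.  Convergence is shown below.  Give each
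supercritical flavor a sign $\sigma_f$ and put
\begin{equation}
H(\sigma)=\sum_{f<g}K_{fg}\,\sigma_f\sigma_g .
\end{equation}

\medskip\noindent{\bf Theorem.}  {\it Suppose that no $M_f$ equals 2,
that the supercritical masses are distinct, and that the minimizer
$\sigma^*$ of $H$ is unique up to an overall sign.  There are $R$,
$N_0$ and $c,C>0$, depending only on the masses, such that (a)--(c)
hold for $N\ge N_0$ and $0\le\beta\le e^{-CN}$.  The limit
$L\to\infty$ is taken first, through multiples of $R$.

(a) The limit of $L^{-4}\log{\cal Z}$ exists and is analytic in $\beta$
and the masses near the given point.

(b) If all flavors are subcritical, local gauge invariant observables
converge to their values in a single CP invariant vacuum.  Otherwise
they converge to the equal mixture of exactly two vacua, exchanged by
CP, in which
\begin{equation}
\lim_{N\to\infty}{1\over N}\langle\pi_f\rangle_\pm
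=\pm\,\sigma^*_f\,{4z_f\over1+z_f^2}.
\label{cond}
\end{equation}
In each vacuum all connected two point functions of such observables
decay at least as fast as $e^{-c|x|}$.

(c) If all flavors are subcritical, any two of them satisfy
\begin{equation}
\lim_{N\to\infty}\sum_x\langle\pi_u(0)\,\pi_d(x)\rangle
=-{\chi(M_uM_d)\over(M_u^2-4)(M_d^2-4)}.
\label{mixing}
\end{equation}

(d) We have $0<\chi(s)<\infty$ for all $s\ge4$.  As two distinct
supercritical masses tend to 2, in any ratio,
\begin{equation}
K_{fg}/(z_fz_g)\longrightarrow\chi(4).
\label{Klimit}
\end{equation}}

For two flavors the assumption on $H$ matters only when both are
supercritical, and then it says $K_{ud}\ne0$.  By (d), $K_{ud}>0$ near
the chiral point.  There the two condensates have opposite signs,
which is the orientation of $\pi_0=\pi_u-\pi_d$.  The configuration
with equal signs is not a vacuum.  We will see that $K_{ud}$ is real
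analytic on each side of the line $M_u=M_d$.  Its zeros therefore have
measure zero, and the theorem covers almost every pair of masses.

\section{Integrating out the gluons}

We start at $\beta=0$ and use the color-flavor transformation
\cite{zirnbauer,sw}, in a form that treats mesons and baryons alike.
Let $n=4N_f$.  For the link from $x$ to $x'=x+\mu$, consider the
Grassmann algebra generated by the components of $\pb_xP_{-\mu}$ and
$P_\mu\psi_x$.  Declare its monomials $\eta_I$ orthonormal.  Let
$\theta$ be the antilinear, order reversing map with
$\theta\psi_x=\pb_{x'}\gamma_\mu$ and
$\theta\pb_x=\gamma_\mu\psi_{x'}$.  At $U=1$ the link contributes
\begin{equation}
\exp\big(\pb_xP_{-\mu}\psi_{x'}+\pb_{x'}P_\mu\psi_x\big)
=\sum_I\theta(\eta_I)\,\eta_I .
\label{link}
\end{equation}
A general $U$ rotates the color of $\eta_I$.  The Haar integral thus
restricts the sum to an orthonormal basis of singlets.

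Let $E\subset\mathbb C^n$ be a $k$ dimensional subspace of spin and
flavor, with orthonormal frame $e$, an $n\times k$ matrix.  For one
color define the Grassmann integral
\begin{equation}
f_e=\int d^k\xi\ \delta(P_\mu\psi-P_\mu e\xi)\,
\exp(-\pb P_{-\mu}e\xi),
\label{fe}
\end{equation}
and let $F_e$ be the product of $f_e$ over colors.  Coordinate frames
give the monomials, up to signs.  Thus Eq.~(\ref{fe}) identifies our
algebra unitarily with the Fock space of
$\mathbb C^n\otimes\mathbb C^N$, and $F_e$ is the state with
$E\otimes\mathbb C^N$ filled.

The singlets form one irreducible representation of $U(n)$ for each
$k=0,\dots,n$.  It has $k$ rows of length $N$, highest weight vector
$F_e$, and dimension $d_k\le(N+1)^{n^2}$ \cite{sw}.  By Schur's lemma
the link integral equals
\begin{equation}
\sum_kd_k\int dE\ \theta(F_e)\,F_e ,
\label{resolution}
\end{equation}
where $dE$ is the invariant probability measure.

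If $E$ is the graph of a matrix $Z=P_{-\mu}ZP_\mu$, then up to a phase
\begin{equation}
f_e=\det(1+Z^\dagger Z)^{-1/2}\exp(-\pb Z\psi),
\end{equation}
and $\theta$ replaces $Z$ by $-Z^\dagger$, whose graph is $E^\perp$.  A
general $E$ is the orthogonal sum of a smaller graph and of subspaces
of the ranges of $P_{\pm\mu}$.  On the modes outside the graph,
$\theta$ exchanges filled and empty.  Thus in all cases the far end of
the link sees the state belonging to $E^\perp$.

The quark integral now factorizes over sites and colors.  Each site
gives $\omega^N$, where
\begin{equation}
\omega=\int d\pb\,d\psi\ e^{-\pb M\psi}\prod_\mu f_{e_\mu}
\end{equation}
depends on the eight adjacent subspaces $E_\mu$.  Any additional signs
or phases come from links with $k\ne n/2$, and they factorize over
connected sets of such links.

\section{The classical vacua}
\label{classical}

For large $N$ we need the global maxima of $|\omega|$.  Introduce the
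diagonal flavor matrices
\begin{equation}
\lambda=\min(1,2/M),\qquad a=\lambda M/4,\qquad t=(1-4a^2)/3,
\end{equation}
so that $t_f=z_f^2$.  We claim that
\begin{equation}
|\omega|\le T\equiv\prod_f16\,(1+t_f)^{-6}\lambda_f^{-4}.
\label{bound}
\end{equation}
Equality holds exactly when the $E_\mu$ are the graphs of
\begin{equation}
Z_\mu=\iota P_\mu,\qquad \iota=-i\gamma_5\,{\rm diag}(\sigma_fz_f),
\label{wells}
\end{equation}
for one choice of signs $\sigma$.  Moreover, these maxima are
non-degenerate.

The integral $\omega$ vanishes unless $\sum_\mu\dim E_\mu=4n$.  In that
case it is, up to a sign, the determinant of the linear map
\begin{equation}
(\psi,\xi_\mu)\mapsto\Big(M\psi+\sum_\mu P_{-\mu}e_\mu\xi_\mu,\
\big(\psi-P_je_j\xi_j-P_{-j}e_{-j}\xi_{-j}\big)_{j=1}^4\Big).
\end{equation}
Choose $v_{\pm j}=v_j\in\mathbb R^3$ with
$v_i\cdot v_j=\delta_{ij}-1/4$.  Rotate the last four entries into half
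their sum and their contraction with $v_j$.  The half sum contains
$2\psi$, and eliminating $\psi$ with it gives a factor $2^n$.  After
rescaling the remaining rows we have
\begin{equation}
|\omega|^2=T^2\det\Gamma,\qquad
\Gamma=\sum_\mu A_\mu\Pi_\mu A_\mu^\dagger,\qquad
A_\mu=\begin{pmatrix}\sqrt{1+t}\ v_\mu\otimes P_\mu\\
aP_\mu+\lambda P_{-\mu}\end{pmatrix}.
\end{equation}
Here $\Pi_\mu$ projects onto $E_\mu$, and $\Gamma$ is a non-negative
$4n\times4n$ matrix.  Our choice of $t$ gives
$A_\mu^\dagger A_\mu=P_\mu+\lambda^2P_{-\mu}$.  Therefore
\begin{equation}
-\log\det\Gamma=\Delta+\tr(\Gamma-1-\log\Gamma),\qquad
\Delta=\sum_\mu\tr\big[(1-\lambda^2)P_{-\mu}\Pi_\mu\big].
\label{deficit}
\end{equation}
Both terms are non-negative, which proves Eq.~(\ref{bound}).

Equality means $\Delta=0$ and $\Gamma=1$.  The first condition says
that the subcritical rows of $P_{-\mu}\Pi_\mu$ vanish, so we may replace
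$\lambda P_{-\mu}$ by $P_{-\mu}$ in $A_\mu$.  We take the three blocks
of $\Gamma=1$ in turn.

The four matrices $v_jv_j^T$ are linearly independent and sum to the
identity.  The upper block thus gives
$P_\mu\Pi_\mu P_\mu=(1+t)^{-1}P_\mu$.  Every $E_\mu$ then has dimension
at least $n/2$, and hence exactly $n/2$.  It is the graph of a matrix
$Z_\mu$ with $Z_\mu^\dagger Z_\mu=tP_\mu$.

The only linear relation among the $v_j$ is $\sum_jv_j=0$.  The
off-diagonal block thus says that $Z_j+Z_{-j}$ is independent of $j$.
This matrix anticommutes with every $\gamma_j$, so it is
$\gamma_5\zeta$ for a flavor matrix $\zeta$ with $\zeta^\dagger\zeta=t$.

The lower block says that $2(a+\gamma_5\zeta)(1+t)^{-1/2}$ is unitary.
Since $4a^2+4t=1+t$, this is the condition $a\zeta+\zeta^\dagger a=0$.
Writing $\zeta=-iJa$, we find
\begin{equation}
J=J^\dagger,\qquad J^2=t/a^2 .
\end{equation}
The entries of $t/a^2$ are positive and distinct for supercritical
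flavors and zero for the others.  Hence $J$ is diagonal, and we obtain
Eq.~(\ref{wells}).  These steps are reversible.

For non-degeneracy, consider a null direction of the Hessian of
Eq.~(\ref{deficit}).  Along it the subcritical rows of $\delta Z_\mu$
vanish and $\delta\Gamma=0$.  Linearizing the three steps gives
$\delta Z_\mu=-i\gamma_5\,\delta J\,aP_\mu$ with
$(J_f+J_g)\,\delta J_{fg}=0$.  The factor $J_f+J_g$ vanishes only when
both flavors are subcritical, and those entries are already zero.  This
completes the proof of the claim.

\section{Meson loops}
\label{loops}

All choices of $\sigma$ give the same maximum, so fluctuations must
decide between them.  Let $u=(1+\iota)(1+t)^{-1/2}$, which is unitary.
Near a maximum, write $E_\mu$ as $u$ times the graph of a small matrix
$y_\mu=P_{-\mu}y_\mu P_\mu$.  The other end of the link sees
$-y_\mu^\dagger$.  Using $\iota^2=-t$, we have
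\begin{equation}
Z_\mu=\iota P_\mu+\sqrt{1+t}\ y_\mu(1+\iota y_\mu)^{-1}\sqrt{1+t}.
\end{equation}
With the frames $u(1+y_\mu)(1+y_\mu^\dagger y_\mu)^{-1/2}$ on the range
of $P_\mu$, the site weight becomes
\begin{equation}
{\omega\over T}=
\det\Big(1+g\sum_\mu y_\mu(1+\iota y_\mu)^{-1}\Big)
\prod_\mu{\det(1+\iota y_\mu)\over\det(1+y_\mu^\dagger y_\mu)^{1/2}},
\end{equation}
where
\begin{equation}
g=(1+t)(M+4\iota)^{-1}=\alpha-\iota .
\label{gap}
\end{equation}
The factors $\det(1+\iota y)$ at the two ends of a link are complex
conjugates, as Eq.~(\ref{resolution}) requires.

Now expand the logarithm.  Since $\tr\alpha y_\mu=0$ and
$y_\mu\alpha y_\mu=0$, the linear terms cancel.  So do the terms
$\tr(\iota y_\mu)^2$, whose coefficients are $-{1\over2}$, $1$ and
$-{1\over2}$.  We are left with
\begin{align}
\log{\omega\over T}
&=-{1\over2}\sum_\mu\tr y_\mu^\dagger y_\mu
-{1\over2}\sum_{\mu\ne\nu}\tr(gy_\mu gy_\nu)+O(|y|^3)\nonumber\\
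&\equiv-{1\over2}|y|^2+{1\over2}\,y^TB_\sigma y+O(|y|^3).
\label{quadratic}
\end{align}
Non-degeneracy, applied to all phase multiples of $y$, gives
$|y^TB_\sigma y|<|y|^2$ for $y\ne0$.  For a complex symmetric matrix
this means
\begin{equation}
\|B_\sigma\|\le\Lambda<1 .
\label{contraction}
\end{equation}

Rescale to $\xi=\sqrt N\,y$.  The Gaussian covariance ${\cal C}$ pairs
the two ends of each link and is unitary.  The logarithm of the
Gaussian integral is $\sum_k\tr(B_\sigma{\cal C})^k/2k$, which converges
geometrically by Eq.~(\ref{contraction}).  A vertex followed by a link
acts on a meson matrix as $X\mapsto P_\mu gXgP_{-\mu}$, since the two
minus signs cancel.  The condition $\mu\ne\nu$ forbids backtracking.

The trace around a loop is the product of a quark trace and a trace in
the reverse direction.  These are equal by charge conjugation.  The
result per site is
\begin{equation}
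\varphi(\sigma)=\sum_\ell{1\over2|\ell|}
\Big(\sum_fw(\ell;\alpha_f,\sigma_fz_f)\Big)^2
=\varphi_0-H(\sigma),
\label{phi}
\end{equation}
with $\varphi_0$ real and independent of $\sigma$.  Terms linear in
$b_f$ cancel between a loop and its mirror image.  Comparing different
choices of $\sigma$ shows that the series for each $K_{fg}$ converges
geometrically.  Since Eq.~(\ref{contraction}) survives small complex
changes of $g$, its sum is analytic in the masses.

\section{Contours and the mass gap}
\label{contours}

We now show that Eq.~(\ref{phi}) selects the vacuum at finite $N$ and
infinite volume.  As in Ref.~\cite{gjs}, we combine an expansion in
phase boundaries with an expansion about the Gaussians.

The goal is a contour model, for which we use Pirogov-Sinai theory with
complex weights \cite{bi,bku}.  In such a model, blocks outside the
contours carry one of finitely many labels $\sigma$, with weight
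$e^{-e_\sigma}$.  The contours $Y$ are disjoint connected unions of
blocks, with matching labels on their boundaries.  Their weights are
translation invariant and obey
\begin{equation}
|\rho(Y)|\le e^{-(\tau+e_0)|Y|},\qquad
e_0=\min_\sigma{\rm Re}\,e_\sigma .
\label{peierls}
\end{equation}
For $\tau$ large the theory provides numbers
$\bar e_\sigma=e_\sigma+O(e^{-\tau/2})$.  The labels minimizing
${\rm Re}\,\bar e_\sigma$ are called stable.  Each stable label has a
convergent cluster expansion, with free energy $\bar e_\sigma$ and
exponential clustering at a rate controlled by $\tau$.  On a torus of
$V$ blocks the partition function is
$\sum_{\rm stable}e^{-\bar e_\sigma V}$, up to an exponentially smaller
error, and local expectations are the corresponding mixture.

\subsection{Small and large fields}

On each link surround the subspaces of Eq.~(\ref{wells}) by disjoint
charts $|y|<\delta$.  Take $\delta$ so small that
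$|\omega/T|\le e^{-c_0|y|^2}$ whenever all eight links lie in charts
with the same $\sigma$.  A link in a chart carries the label $\sigma$
and the coordinate $\xi$.  We let $\xi$ range over all values, with
weight zero outside the chart.  Every other link, including any with
$k\ne n/2$, carries the label $*$ and no $\xi$.

In a chart, $d_{n/2}\,dE$ equals $\det(1+y^\dagger y)^{-n}\prod
d^2\xi/\pi$ times a constant.  This constant tends to one, because
Schur orthogonality gives
$d_{n/2}\int dE\,\det(1+y^\dagger y)^{-N}=1$.  We use
$\prod d^2\xi/\pi$ as the reference measure in charts, and a probability
measure on $*$ links.  Absorb the square root of each remaining density
into each end of its link.  Then $(\omega/T)^N$ becomes a site weight
\begin{equation}
G_x=\sum_\sigma{\bf 1}[\hbox{all eight labels are }\sigma]\,
e^{-|\xi|^2/2+\xi^TB_\sigma\xi/2}+r_x,\qquad
|r_x|\le\epsilon_Ne^{-c_1|\xi|^2},
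\label{split}
\end{equation}
with $\epsilon_N\to0$.

To check the bound, suppose first that all labels equal some $\sigma$.
Both $G_x$ and the Gaussian are then $O(e^{-c_0|\xi|^2})$, and their
difference tends to zero uniformly on bounded sets.  Otherwise
Section~\ref{classical} and compactness give $|G_x|\le e^{-c_2N}$, and
$G_x$ vanishes unless $|\xi|^2\le8\delta^2N$.  Thus any
$c_1<\min(c_0,c_2/8\delta^2)$ will do.

Expand $\prod_xG_x$, and let $X$ be the set of sites at which $r_x$ is
chosen.  The plaquette action fits into the same scheme.  Write each of
its factors as $1+O(\beta)$ and expand before integrating the links.
Put the corners of each chosen plaquette into $X$, and use the monomials
of Eq.~(\ref{link}) on its sides.  This costs at most a factor
$e^{O(N)}$ per plaquette, even after extracting $e^{-c_1|\xi|^2}$ at its
corners.  Hence the same bounds hold for complex $|\beta|\le2e^{-CN}$
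with $C$ large.  Complex changes of the masses of that size are absorbed
in $r_x$.

\subsection{The Gaussian region}

Each site outside $X$ has a label $\sigma(x)$, constant on connected
components.  Let $B$ be the direct sum of their matrices $B_\sigma$.
Let ${\cal C}_X$ be the covariance on links with both ends outside $X$.
Integrating over those links gives
\begin{equation}
\det(1-B{\cal C}_X)^{-1/2}\,
\exp\Big(-{1\over2}|\xi|^2
+{1\over2}\,\xi^T(1-B{\cal C}_X)^{-1}B\,\xi\Big),
\label{outside}
\end{equation}
where $\xi$ now refers to links with one end in $X$.  The original
integral is bounded uniformly in $\xi$.  The quadratic form in
Eq.~(\ref{outside}) therefore has non-positive real part.

Expand the logarithm of Eq.~(\ref{outside}) in closed and open walks.
At each $x\notin X$, add and subtract the loop sum $\varphi(\sigma(x))$.
Divide the lattice into blocks of side $R$, and group the walks by the
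connected set $S$ of blocks they visit.  The logarithm becomes
\begin{equation}
\sum_{x\notin X}\varphi(\sigma(x))-{1\over2}|\xi|^2+\sum_SV_S .
\end{equation}
The term $V_S$ is a constant plus a quadratic form in the variables
$\xi_S$ attached to $S$.  It depends only on data in or adjacent to
$S$.  It vanishes unless $S$ touches $X$ or winds around the torus.

The sum over walks with $k$ sites confined to a given set of blocks is a
product of restricted operators, of norm at most $\Lambda^k$.  By
inclusion and exclusion, the walks visiting exactly $S$ sum to an
operator of norm at most $2^{|S|}\Lambda^k$.  The same holds for
contractible loops, which are selected by averaging over constant phases
on directed links.  A walk with $k$ sites visits at most $16(k/R+1)$
blocks.  Call $S$ large if $|S|\ge32$, in which case $k\ge R|S|/32$.
Given any $\kappa>0$, we can thus fix $R$ so that all large $S$ obey
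\begin{equation}
|V_S|\le\kappa^{2|S|}(1+|\xi_S|^2).
\label{VS}
\end{equation}
It follows that
\begin{equation}
|e^{V_S}-1|\le\kappa^{|S|}\exp\big[2\kappa^{|S|}(1+|\xi_S|^2)\big].
\label{mayer}
\end{equation}
For large $S$ write $e^{V_S}=1+(e^{V_S}-1)$ and expand the product.
Leave the small $S$ in the exponent.

\subsection{The contour weights}

Call a block bad if it meets $X$.  Take all blocks within sup-distance
34 of a bad block or of a chosen large $S$.  The connected components of
this set, with their boundary labels, are the contours.  Every small $S$
with $V_S\ne0$ lies inside one contour.  The remaining sums and
integrals therefore factorize over contours, and each block outside
them has $e_\sigma=-R^4\varphi(\sigma)$.

The number of connected sets $S$ through a given block grows only
exponentially with $|S|$.  For small $\kappa$, the factors of
Eq.~(\ref{mayer}) thus grow together no faster than $e^{c_1|\xi|^2/4}$.
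The same is true of the terms left in the exponent.  Indeed, their
quadratic part differs from the form in Eq.~(\ref{outside}) by the terms
bounded in Eq.~(\ref{VS}).  This applies to each contour separately, on
setting $\xi=0$ elsewhere.  The decay in Eq.~(\ref{split}) now makes
all the $\xi$ integrals converge.

These integrals, the constants from small $S$, and the sums over sites,
labels and plaquettes cost at most a factor $C(R)$ per bad block.  Put
$\epsilon'=C(R)\epsilon_N$.  Relative to $e^{-e_0|Y|}$, a term with $j$
bad blocks is bounded by
\begin{equation}
\epsilon'^{\,j}\prod_{S\ \rm chosen}\big(e\,\kappa^{|S|}\big),
\qquad\hbox{while}\qquad
|Y|\le69^4\Big(j+\sum_{S\ \rm chosen}|S|\Big).
\end{equation}
Take $N$ so large that $\epsilon'\le\kappa$.  Half of the powers of
$\epsilon'$ and $\kappa$ give $\kappa^{|Y|/(2\cdot69^4)}$.  The other
half, summed over all choices inside $Y$, give at most $(2e)^{|Y|}$.
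This proves Eq.~(\ref{peierls}) for any prescribed $\tau$, on choosing
first $\kappa$, then $R$, and then $N$.  A contour that does not wind
contains a bad block, so it has a further factor $\sqrt{\epsilon'}$,
which vanishes as $N\to\infty$.

By Eq.~(\ref{phi}), for $R$ large only $\pm\sigma^*$ can be stable.  At
least one label is stable.  A reflection in a block face reverses
$\sigma$, so both are stable, with equal free energy.  This remains true
for the complex parameters allowed above, and the convergent expansion
gives (a).  Charge conjugation preserves $\sigma$ while parity reverses
it, so CP exchanges the two vacua.  With no supercritical flavor there
is just one label.

A local observable is included by adding its support to $X$.  This
changes the bound on one contour by a constant factor, which may depend
on $N$.  The clustering rate depends only on $\tau$ and $R$.  For the
observable $\pi_f/N$, the site weight is again of the form of
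Eq.~(\ref{split}), with the Gaussian multiplied by
\begin{equation}
-\tr\big[i\gamma_5(M_f-4i\sigma_fz_f\gamma_5)^{-1}\big]
={4\sigma_fz_f\over1+z_f^2}.
\end{equation}
Corrections require a contour containing or surrounding the site, and
so they vanish as $N\to\infty$.  This proves (b).

\section{Flavor mixing}

To prove (c), take all flavors subcritical and add sources by
$M_f\to M_f-ih_f\gamma_5$.  We need complex $h_f$ in a neighborhood of
zero that does not shrink with $N$.

Replacing every frame $e$ by $ue$ at both ends of every link, with
$u=e^{-i\vartheta\gamma_5}$ diagonal in flavor, leaves ${\cal Z}$
unchanged.  To see this, let $\phi_f$ denote multiplication by
$\pb_fi\gamma_5P_\mu\psi_f$.  By Eq.~(\ref{fe}) the replacement acts as
$\exp\sum_f\vartheta_f(\phi_f-\phi_f^\dagger)$.  For real $\vartheta$
this is unitary and is intertwined by $\theta$, so it preserves
Eq.~(\ref{link}).  The identity continues analytically to complex
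$\vartheta$.

Put $z=\tan\vartheta$, $t=z^2$ and $\iota=-iz\gamma_5$.  The calculation
of Section~\ref{loops} is unchanged provided that
$g=(1+t)(M-ih\gamma_5+4\iota)^{-1}$ again has the form $\alpha-\iota$.
For each flavor this is the condition
\begin{equation}
(1+z^2)(h+4z)=z\big[M^2+(h+4z)^2\big].
\end{equation}
It has the analytic solution $z=h/(M^2-4)+O(h^3)$, with
$\alpha=1/M+O(h^2)$.

The new $|\omega|$ is stationary at $y=0$.  For small $h$ it is a small
perturbation of the old one, so that point remains its only maximum and
is non-degenerate.  The value of $\omega$ there is a product
$\prod_fT_f(h_f)$.  Section~\ref{contours} applies uniformly in $h$,
with a single label, and gives
\begin{equation}
\lim_{L\to\infty}L^{-4}\log{\cal Z}=N\sum_f\log T_f(h_f)
+\sum_\ell{1\over2|\ell|}
\Big(\sum_fw\big(\ell;\alpha(h_f),z(h_f)\big)\Big)^2+o(1).
\end{equation}
The error is analytic and uniformly small, so we may differentiate.
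The term of order $N$ has no mixed derivative.  At $h=0$ we have
$\partial w/\partial h_f=iq(\ell)M_f^{1-|\ell|}/(M_f^2-4)$, and
Eq.~(\ref{mixing}) follows.

\section{Why the pion condenses}

It remains to prove (d).  Since $\chi$ is a sum of squares, one loop
with $q\ne0$ makes it positive.  Take the loop whose projectors are
$P_1P_2P_3P_4P_{-1}P_{-2}P_{-3}P_{-4}$.  A cyclic shift of this sequence
is a proper rotation, so the eight insertions of $\gamma_5$ contribute
equally.  With $W=P_1P_2P_3P_4$,
\begin{equation}
q=8\tr(\gamma_5W^2)=8\cdot{4\over256}\,(1+0+2+0+1)={1\over2}.
\end{equation}
The five integers are the signed counts of the ways to split
$\gamma_1\gamma_2\gamma_3\gamma_4$ between the two factors of $W$, with
zero to four matrices in the first.

The limit in Eq.~(\ref{Klimit}) needs care because the pion becomes
massless.  For real $z$ near zero let $g=\alpha+iz\gamma_5$ with
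$\alpha=\sqrt{1-3z^2}/2$, and define $g'$ from $z'$ in the same way.  On
collections of $4\times4$ matrices $X_\mu=P_\mu X_\mu P_{-\mu}$, set
\begin{equation}
({\cal T}X)_\mu=e^{ip_\mu}\sum_{\nu\ne-\mu}P_\mu\,gX_\nu g'P_{-\mu},
\qquad D(p;z,z')=\det(1-r{\cal T}),
\end{equation}
where $p_{-\mu}=-p_\mu$ and $0\le r\le1$.  The operator ${\cal T}$ is
the block of $B_\sigma{\cal C}$ for a pair of flavors.  Hence
$\|{\cal T}\|<1$ when $|z|$ and $|z'|$ are distinct and non-zero, and
$\|{\cal T}\|\le1$ always, by continuity.  Inserting $r^{|\ell|}$ into
the series for $K$ gives
\begin{equation}
K_r(z,z')={1\over2}\int{d^4p\over(2\pi)^4}\,
\log\left|{D(p;z,z')\over D(p;z,-z')}\right| .
\label{Kr}
\end{equation}

Reflecting one axis reverses $p_j$, $z$ and $z'$.  Complex conjugation
reverses all of $p$, $z$ and $z'$.  It follows that ${\rm Re}\,D$ is
even, and ${\rm Im}\,D$ is odd, both in each $p_j$ and under
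$(z,z')\to(-z,-z')$.

At $z=z'=0$ the term $\nu=-\mu$ would vanish anyway.  Then $D$ is the
determinant of
\begin{equation}
X\mapsto X-{r\over4}\sum_\mu e^{ip_\mu}P_\mu XP_{-\mu}
\end{equation}
on all $4\times4$ matrices.  The Hermitian part of this map is diagonal
on the sixteen Dirac matrices.  Its eigenvalue on $\gamma_5$ is
$1-{r\over4}\sum_j\cos p_j$, and the others are at least $1/4$.  The
modulus of a determinant is at least the determinant of its positive
Hermitian part.  Here $D$ is real, and it is non-negative by continuity
in $r$.  So at $r=1$ we have $D\ge c_3p^2$, with $D=0$ at $p=0$.

For nearby $(z,z',r)$, the Hessian of ${\rm Re}\,D$ at $p=0$ remains
positive and its gradient vanishes.  The value $D(0)$ is real.  It is
non-negative because it cannot vanish for $r<1$.  Therefore
\begin{equation}
{\rm Re}\,D\ge c_4\,p^2
\end{equation}
on the whole Brillouin zone, uniformly for $(z,z',r)$ near $(0,0,1)$.

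Under $z'\to-z'$, the changes in ${\rm Re}\,D$ and in $({\rm Im}\,D)^2$
vanish when either $z$ or $z'$ does.  Both are analytic, so both are
divisible by $zz'$, and the second is also $O(|p|^8)$.  Hence $|D|$
changes by $O(|zz'|)$.  The integrand of Eq.~(\ref{Kr}), divided by
$zz'$, is thus continuous in $(z,z',r)$ for $p\ne0$ and bounded by a
multiple of $1/p^2$.  This is integrable in four dimensions, so
$K_r/zz'$ extends continuously to $(0,0,1)$.

For $r<1$ its value at $z=z'=0$ is
$\sum_\ell r^{|\ell|}4^{1-|\ell|}q(\ell)^2/|\ell|$.  Letting $r$
increase to one shows that $\chi(4)$ is finite and is the limit in
Eq.~(\ref{Klimit}).  Since $\chi(s)$ decreases with $s$, this completes
the proof.

Near the chiral point we have found that
\begin{equation}
H(\sigma)\simeq{\chi(4)\over2}\Big(\sum_f\sigma_fz_f\Big)^2
+\hbox{const}.
\end{equation}
The quantity $\sigma_fz_f$ is proportional to the chiral angle of
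flavor $f$.  This is the form of the anomaly term in the large $N$
chiral Lagrangian \cite{witten,dvv}, with $\chi(4)$ in the role of the
topological susceptibility.  As befits that role, a loop contributes
only if it extends in all four dimensions.

\section{Conclusion}

For strongly coupled Wilson quarks with many colors, the mass gap, the
mixing of the pseudoscalar densities and the choice of the neutral pion
as the condensing field all follow from the lattice action.  The last
two are governed by one positive series.  By Eq.~(\ref{mixing}), the
pion and singlet channels differ already in the CP conserving phase,
an effect that is absent at tree level \cite{aoki86a}.

Two regions remain open.  Equal supercritical masses give a continuous
family of classical vacua, to which our expansion does not apply.  Also,
$N_0$ grows as a mass approaches the chiral point, so the critical
region itself is not covered.

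Our formulas do suggest what happens there, although the following is
not a proof.  Put $\mu_f=M_f-2$.  To leading order the inverse
susceptibility matrix has diagonal entries $\mu_f/N$ and off-diagonal
entry $\chi(4)/16N^2$.  Isospin suggests that the latter also appears on
the diagonal, once a common shift of the masses is absorbed.  A neutral
state then becomes massless on the curve
\begin{equation}
{1\over\mu_u}+{1\over\mu_d}+{16N\over\chi(4)}=0 .
\end{equation}
For $\mu_d>0$ this lies at strictly negative $\mu_u$, as in the phase
diagram of Ref.~\cite{creutz}.

\end{document}
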